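\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\W}{{\mathbb W}}
\DeclareMathOperator{\diag}{diag}

\title{The Bernoulli property for $PSL_2\R$ skew products via Brownian scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Doucette proved that the skew product $f(x,y)=(gx,A(x)y)$ on $M\times PSL_2\R/\Gamma$ is Bernoulli when the diffeomorphism $g$ is exponentially mixing and the cocycle $A$ has a nonzero Lyapunov exponent. We give a short proof. The cocycle is conjugated to the geodesic flow run for a positive time, and the geodesic flow is lifted to the flow of Brownian increments. Brownian scaling then turns the lifted skew product into the direct product of $g$ with a Bernoulli shift. The argument applies to measurable cocycles over any Bernoulli base.
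\end{abstract}

\maketitle

\section{Introduction}

An automorphism of a probability space is \emph{Bernoulli} if it is isomorphic to the left shift on $(K^\Z,\kappa^\Z)$ for some standard probability space $(K,\kappa)$, called the alphabet. We allow infinite alphabets and infinite entropy, since the proof passes through such a shift.

Let $\Gamma$ be a cocompact lattice in $G=PSL_2\R$, and let $\nu$ be the Haar probability measure on $N=G/\Gamma$. An automorphism $g$ of $(M,\mu)$ and a map $A\colon M\to G$ determine an automorphism
\begin{equation}\label{eq:f}
f(x,y)=(gx,A(x)y)
\end{equation}
of $(M\times N,\mu\times\nu)$. If $g$ is ergodic and $\log\|A\|\in L^1(\mu)$, the Lyapunov exponents of $A$ are $\pm\lambda$, where
\[
\lambda=\lim_{n\to\infty}\frac1n\log\|A(g^{n-1}x)\cdots A(x)\|\qquad\text{for $\mu$-a.e. }x.
\]
When $M$ is a closed manifold, $g$ is called \emph{exponentially mixing} if there are $r,C,\eta>0$ with
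\[
\left|\int\phi\cdot(\psi\circ g^n)\,d\mu-\int\phi\,d\mu\int\psi\,d\mu\right|\le Ce^{-\eta n}\|\phi\|_{C^r}\|\psi\|_{C^r}
\qquad(\phi,\psi\in C^r(M),\ n\ge0).
\]

We give a new proof of the following theorem.

\begin{theorem}[Doucette \cite{Dou}]\label{thm:main}
Let $g$ be a $C^{1+\alpha_g}$ diffeomorphism of a closed manifold $M$ that preserves a smooth probability measure $\mu$ and is exponentially mixing. Let $A\colon M\to G$ be $C^{1+\alpha}$ with a nonzero Lyapunov exponent. Then the skew product \eqref{eq:f} is isomorphic to a Bernoulli shift on a finite alphabet.
\end{theorem}

It will follow from a statement that involves no smoothness and no rate of mixing.

\begin{theorem}\label{thm:general}
Let $g$ be an ergodic automorphism of a standard probability space $(M,\mu)$. Let $A\colon M\to G$ be measurable, with $\log\|A\|\in L^1(\mu)$ and $\lambda>0$. Then the skew product \eqref{eq:f} is a factor of $g\times\sigma$, where $\sigma$ is a Bernoulli shift. Consequently, $f$ is Bernoulli if and only if $g$ is.
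\end{theorem}

\subsection{Historical Background}

Ornstein and Weiss \cite{OW73} showed that geodesic flows of closed hyperbolic surfaces are Bernoulli. Dolgopyat, Kanigowski and Rodriguez Hertz \cite{DKRH} showed the same for exponentially mixing diffeomorphisms with a smooth invariant measure. Both results are implied by the case of a constant cocycle in Theorem \ref{thm:main}, and we quote them.

A Bernoulli base and a Bernoulli fiber do not in general make a Bernoulli skew product. Kalikow's $T,T^{-1}$ transformation \cite{Kal} is a counterexample. There are also counterexamples of the form \eqref{eq:f}, with $g$ Anosov and $A$ diagonal with zero exponent \cite{Rud,DDKN}. For random walks in random scenery, a drift restores the Bernoulli property. This is part of the classification of den Hollander and Steif \cite{dHS}, and Keane and Steif \cite{KS} gave a finitary coding of the process with drift by an i.i.d.\ process. These discrete results are the closest in spirit to our argument.

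The proof of Theorem \ref{thm:main} in \cite{Dou} starts by diagonalizing $A$ measurably, and we keep this first step. That proof continues with H\"older estimates on Pesin sets and a description of the unstable manifolds of $f$ and their conditional measures. It then uses effective equidistribution of horocycles to equidistribute these manifolds at exponentially small scales, and finally runs the coupling argument of \cite{DKRH} for $f$. Dong and Qiao \cite{DQ} have since adapted the same coupling to smooth $\R^k$-valued cocycles of nonzero mean over Anosov bases with Gibbs measures.

\subsection{Novelties in this work and future outlook}

Rather than estimate anything for $f$, we pass to an extension of $f$ that is a direct product. The whole proof is the chain
\begin{equation}\label{eq:chain}
g\times\sigma\ \cong\ f_{Br}\ \longrightarrow\ f_{diag}\ \cong\ f,
\end{equation}
where the arrow is a factor map. In $f_{diag}$, the fiber over $x$ moves along the geodesic flow for a time $\tau(x)>0$. In $f_{Br}$, the geodesic flow is replaced by the shift of a Brownian path. Since $\tau$ is positive, successive iterates read non-overlapping pieces of the path, and these pieces are independent. After rescaling to unit length, their law no longer depends on $x$. This gives the first isomorphism in \eqref{eq:chain}.

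The tools are classical: Pesin's Lyapunov norm, Brownian scaling, and Ornstein's factor and isomorphism theorems. What appears to be new is their combination. Apart from the Oseledets theorem, none of the results we quote involves a cocycle, and nothing from \cite{Dou} is used.

The argument is not quantitative, so it does not recover the equidistribution estimates of \cite{Dou}. It also relies on the order of $\R$, and we do not know an analogue for the higher rank fibers treated in \cite{DQ}.

\subsection{Outline of Paper}

Section \ref{sec:base} states what we need about the base and from Ornstein theory. In Section \ref{sec:fiber} we write the geodesic flow as a factor of the Brownian flow. Section \ref{sec:cocycle} gives the last isomorphism in \eqref{eq:chain}, and Section \ref{sec:diag} gives the other two links. The theorems are deduced in Section \ref{sec:proof}.

\section{The base dynamics and Ornstein theory}\label{sec:base}

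All probability spaces are standard, and all maps are taken to be Borel. Exponential mixing enters only through the following result.

\begin{theorem}[{\cite[Theorem 1.1]{DKRH}}]\label{thm:DKRH}
Let $g$ be a $C^{1+\alpha_g}$ diffeomorphism of a compact manifold that preserves a smooth probability measure. If $g$ is exponentially mixing, then $g$ is Bernoulli.
\end{theorem}

In \cite{DKRH} the exponent $r$ is an integer. This is no restriction, because $r$ may be replaced by $\lceil r\rceil$.

A \emph{flow} is a jointly measurable, measure-preserving action $(S_t)$ of $\R$. Its entropy is that of $S_1$, and it is \emph{Bernoulli} if $S_t$ is Bernoulli for every $t>0$. A \emph{factor map} from $(S_t)$ to $(S'_t)$ is a measure-preserving map $\pi$ such that, for each $t$, we have $\pi\circ S_t=S'_t\circ\pi$ almost everywhere.

\begin{theorem}[Ornstein \cite{O1,O2,O3,O4,Obook}; see also \cite{OW87} and {\cite[Section 2.1]{Soo}}]\label{thm:Ornstein}
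The following hold whether the entropy is finite or infinite.
\begin{enumerate}[(a)]
\item Every factor of a Bernoulli automorphism is Bernoulli.
\item Two Bernoulli automorphisms of equal entropy are isomorphic. In particular, one of finite entropy is isomorphic to a Bernoulli shift on a finite alphabet.
\item Two Bernoulli flows of equal entropy are isomorphic.
\end{enumerate}
\end{theorem}

We also note that a product of two Bernoulli automorphisms is Bernoulli, with the product alphabet.

\section{The fiber $N$}\label{sec:fiber}

\subsection{The geodesic flow}

Let $a_t=\diag(e^t,e^{-t})\in G$, acting on $N$ by left multiplication.

\begin{theorem}[Ornstein--Weiss \cite{OW73}]\label{thm:OW}
The flow $(a_t)$ on $(N,\nu)$ is Bernoulli.
\end{theorem}

The statement in \cite{OW73} is for the geodesic flow of a closed hyperbolic surface. If $\Gamma$ is torsion free, the map $h\Gamma\mapsto\Gamma h^{-1}$ identifies $a_t$ with the time $-2t$ map of such a flow. In general, Selberg's lemma gives a torsion-free subgroup $\Gamma'<\Gamma$ of finite index. Then $a_t$ on $N$ is a factor of $a_t$ on $G/\Gamma'$, and Theorem \ref{thm:Ornstein}(a) applies.

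\subsection{The Brownian flow}

Let $\Omega=\{w\in C(\R): w(0)=0\}$, with the topology of locally uniform convergence. Let $\W$ be the law of two-sided standard Brownian motion. The formula
\[
(\theta_tw)(s)=w(t+s)-w(t)
\]
defines a continuous action of $\R$ on $\Omega$. It preserves $\W$ because Brownian increments are stationary. We call $(\theta_t)$ the \emph{Brownian flow}.

From now on, $K=\{k\in C[0,1]:k(0)=0\}$, $\kappa$ is Wiener measure on $K$, and $\sigma$ is the left shift on $(K^\Z,\kappa^\Z)$. Since $\kappa$ has no atoms, $\sigma$ has infinite entropy. For $\ell>0$, define $R_\ell\colon\Omega\to K$ by
\[
(R_\ell w)(s)=\ell^{-1/2}\,w(\ell s),\qquad 0\le s\le1.
\]

\begin{lemma}\label{lem:cut}
Let $(t_n)_{n\in\Z}$ be strictly increasing, with $t_0=0$ and $t_n\to\pm\infty$ as $n\to\pm\infty$. Put $\ell_n=t_{n+1}-t_n$. Then
\[
w\longmapsto\big(R_{\ell_n}\theta_{t_n}w\big)_{n\in\Z}
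\]
is a bijection from $\Omega$ to $K^\Z$ that sends $\W$ to $\kappa^\Z$.
\end{lemma}

\begin{proof}
A path $w$ is sent to $(k_n)$ exactly when
\[
w(t_n+\ell_ns)=w(t_n)+\ell_n^{1/2}k_n(s)\qquad(n\in\Z,\ 0\le s\le1).
\]
The intervals $[t_n,t_{n+1}]$ tile $\R$. Working outward from $w(t_0)=0$, we see that for each $(k_n)\in K^\Z$ these equations have exactly one solution $w\in\Omega$. So the map is a bijection.

Under $\W$, the paths $k_n$ are independent, since they are built from increments over non-overlapping intervals. Each has law $\kappa$, by stationarity of increments and Brownian scaling.
\end{proof}

\begin{lemma}\label{lem:lift}
There is a factor map $\pi\colon(\Omega,\W)\to(N,\nu)$ from $(\theta_t)$ to $(a_t)$.
\end{lemma}

\begin{proof}
For $t>0$, Lemma \ref{lem:cut} with $t_n=nt$ conjugates $\theta_t$ to $\sigma$. Hence $(\theta_t)$ is a Bernoulli flow of infinite entropy. By Theorem \ref{thm:OW}, so is the product flow $(\theta_t\times a_t)$ on $\Omega\times N$. Theorem \ref{thm:Ornstein}(c) gives an isomorphism from the first flow to the second. Let $\pi$ be this isomorphism followed by the projection to $N$.
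\end{proof}

\section{The cocycle $A$}\label{sec:cocycle}

In this section and the next, $g$ and $A$ are as in Theorem \ref{thm:general}. We discard $g$-invariant null sets without further comment.

The following is the usual Oseledets--Pesin reduction (see \cite{BP}). Normalizing the unstable vector in a Lyapunov norm makes the diagonal cocycle expand at every step.

\begin{prop}\label{prop:reduction}
There are measurable maps $P\colon M\to G$ and $\tau\colon M\to(0,\infty)$ such that
\[
P(gx)^{-1}A(x)P(x)=a_{\tau(x)}\qquad\text{for $\mu$-a.e. }x.
\]
\end{prop}

\begin{proof}
Choose a measurable lift $\tilde A\colon M\to SL_2\R$ of $A$. Note that $\|\tilde A^{-1}\|=\|\tilde A\|$. Put $\tilde A_0=I$ and
\[
\tilde A_{-n}(x)=\tilde A(g^{-n}x)^{-1}\cdots\tilde A(g^{-1}x)^{-1}\qquad(n\ge1).
\]
Since $\lambda>0$, the Oseledets theorem \cite[Theorem 4.2]{Via} gives a measurable splitting $\R^2=E^u(x)\oplus E^s(x)$ into lines such that $\tilde A(x)E^{u}(x)=E^{u}(gx)$, $\tilde A(x)E^{s}(x)=E^{s}(gx)$, and
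\[
\lim_{n\to\infty}\frac1n\log\|\tilde A_{-n}(x)v\|=-\lambda\qquad(0\ne v\in E^u(x)).
\]
Therefore the series
\[
|v|_x=\sum_{n\ge0}\|\tilde A_{-n}(x)v\|
\]
converges and defines a norm on $E^u(x)$. As $\tilde A_{-n}(gx)\tilde A(x)=\tilde A_{-(n-1)}(x)$ for $n\ge1$, we have
\begin{equation}\label{eq:expand}
|\tilde A(x)v|_{gx}=\|\tilde A(x)v\|+|v|_x.
\end{equation}

Choose $v^u(x)\in E^u(x)$ measurably with $|v^u(x)|_x=1$. Let $v^s(x)$ be the unique vector of $E^s(x)$ for which the matrix $\tilde P(x)$ with columns $v^u(x),v^s(x)$ has determinant $1$. Both lines are invariant, so
\[
\tilde P(gx)^{-1}\tilde A(x)\tilde P(x)=\diag\big(b(x),b(x)^{-1}\big),
\qquad\text{where }\tilde A(x)v^u(x)=b(x)v^u(gx).
\]
By \eqref{eq:expand}, $|b(x)|=\|\tilde A(x)v^u(x)\|+1>1$. Take $\tau=\log|b|$, and let $P$ be the image of $\tilde P$ in $G$.
\end{proof}

\section{The diagonal skew product and its Brownian extension}\label{sec:diag}

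With $\tau$ from Proposition \ref{prop:reduction}, define
\[
f_{diag}(x,y)=(gx,a_{\tau(x)}y)\quad\text{on }M\times N,
\qquad
f_{Br}(x,w)=(gx,\theta_{\tau(x)}w)\quad\text{on }M\times\Omega.
\]
These maps preserve $\mu\times\nu$ and $\mu\times\W$, respectively.

\begin{lemma}\label{lem:factor}
The map $f_{diag}$ is a factor of $f_{Br}$.
\end{lemma}

\begin{proof}
Let $\pi$ be as in Lemma \ref{lem:lift}. The map $(x,w)\mapsto(x,\pi w)$ sends $\mu\times\W$ to $\mu\times\nu$. It intertwines $f_{Br}$ with $f_{diag}$ outside the Borel set
\[
\{(x,w):\pi(\theta_{\tau(x)}w)\ne a_{\tau(x)}\pi(w)\}.
\]
For each fixed $x$, the section of this set is $\W$-null. By Fubini's theorem, the set is null.
\end{proof}

\begin{prop}\label{prop:product}
The map $f_{Br}$ is isomorphic to $g\times\sigma$.
\end{prop}

\begin{proof}
Define $\tau_n(x)$ for $n\in\Z$ by $\tau_0=0$ and $\tau_{n+1}(x)-\tau_n(x)=\tau(g^nx)$. Then
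\begin{equation}\label{eq:cocycle}
\tau_n(gx)+\tau(x)=\tau_{n+1}(x).
\end{equation}
The sequence $(\tau_n(x))$ is strictly increasing because $\tau>0$. For almost every $x$, it tends to $\pm\infty$ as $n\to\pm\infty$. This follows from Birkhoff's theorem for $g$ and $g^{-1}$, applied to the positive function $\min(\tau,1)$. Set
\[
k_n(x,w)=R_{\tau(g^nx)}\theta_{\tau_n(x)}w,
\qquad
\Psi(x,w)=\big(x,(k_n(x,w))_{n\in\Z}\big).
\]
By Lemma \ref{lem:cut} with $t_n=\tau_n(x)$, the Borel map $\Psi$ sends $\{x\}\times\Omega$ bijectively to $\{x\}\times K^\Z$ and carries $\W$ to $\kappa^\Z$. So $\Psi$ is a Borel bijection, hence a Borel isomorphism, and it sends $\mu\times\W$ to $\mu\times\kappa^\Z$. Finally, \eqref{eq:cocycle} gives
\[
k_n(gx,\theta_{\tau(x)}w)=R_{\tau(g^{n+1}x)}\theta_{\tau_n(gx)+\tau(x)}w=k_{n+1}(x,w).
\]
That is, $\Psi\circ f_{Br}=(g\times\sigma)\circ\Psi$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:general}}\label{sec:proof}

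\begin{proof}[Proof of Theorem \ref{thm:general}]
The bijection $\Phi(x,y)=(x,P(x)y)$ preserves $\mu\times\nu$, since $\nu$ is $G$-invariant. Proposition \ref{prop:reduction} says that $f\circ\Phi=\Phi\circ f_{diag}$. Together with Lemma \ref{lem:factor} and Proposition \ref{prop:product}, this proves \eqref{eq:chain}. Thus $f$ is a factor of $g\times\sigma$.

If $g$ is Bernoulli, then so is $g\times\sigma$, and hence so is $f$ by Theorem \ref{thm:Ornstein}(a). The converse also follows from Theorem \ref{thm:Ornstein}(a), because $g$ is a factor of $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:DKRH}, $g$ is Bernoulli, and in particular ergodic. The function $\log\|A\|$ is continuous on $M$, hence bounded. So $f$ is Bernoulli by Theorem \ref{thm:general}. As a $C^1$ diffeomorphism of the closed manifold $M\times N$, the map $f$ has finite entropy \cite{Rue}. By Theorem \ref{thm:Ornstein}(b), it is isomorphic to a Bernoulli shift on a finite alphabet.
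\end{proof}

\end{document}
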